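\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\coh}{\operatorname{Coh}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\HPsi}{\widehat{\Psi}}
\newcommand{\om}{\omega}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Po}{\mathscr{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Euler Characteristics and Stability on Abelian Threefolds]
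{Euler Characteristics and Bridgeland Stability Conditions on Abelian Threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Maciocia and Piyaratne that
$(\A_{\frac{\sqrt3}{2}\ell,\frac12\ell},Z_{\frac{\sqrt3}{2}\ell,\frac12\ell})$
is a Bridgeland stability condition on a principally polarized abelian
threefold, with heart invariant under a Fourier-Mukai transform. The
imaginary part of the central charge is a multiple of the Euler pairing with
an object fixed by the transform, and Serre duality then forces the heart to
be fixed too. The proof needs no wall-crossing, no restriction to divisors
and no hypothesis on the Picard rank. It also yields the strong
Bogomolov-Gieseker type inequality.
\end{abstract}

\maketitle

\section*{Introduction}

Stability conditions on triangulated categories were defined by Bridgeland in
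\cite{Bri1}. For a smooth projective threefold $X$, Bayer, Macr\`i and Toda
\cite{BMT} proposed a candidate $(\A_{\om,B},Z_{\om,B})$, whose heart is
obtained from $\coh(X)$ by tilting twice. They showed that it is a stability
condition exactly when tilt stable objects of slope zero satisfy a
Bogomolov-Gieseker (B-G) type inequality for $\ch_3$. The first case with
trivial canonical bundle was settled by Maciocia and Piyaratne
\cite[Theorems 3.3 and 6.10]{MP1}. Let $(X,L)$ be a principally polarized
abelian threefold of Picard rank one, and put $\ell=c_1(L)$,
$\om=\sqrt3\ell/2$ and $B=\ell/2$. They proved that
$(\A,Z)=(\A_{\om,B},Z_{\om,B})$ is a stability condition, by establishing the
stronger statement that a certain Fourier-Mukai transform (FMT) $\Gamma$
preserves $\A$. In this paper we give a short proof of both statements, for
any Picard rank.

The proof in \cite{MP1} follows the cohomology objects of a transform through
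both tilts. It relies on spectral sequences, on slope estimates obtained by
restriction to divisors and curves, and on a theorem of Simpson. It was
extended in \cite{MP2} and \cite{Piy}. A second proof of the inequality, for
all abelian threefolds, is due to Bayer, Macr\`i and Stellari \cite{BMS}.
They reduce to a limit $\om\to0$ by wall-crossing and induction on the
discriminant, and then estimate the cohomology of pull-backs under the
multiplication maps. More recently, Li \cite{Li2} has constructed stability
conditions on all smooth projective varieties, starting from powers of an
elliptic curve. This has led to B-G type inequalities on arbitrary threefolds,
at large volume or with correction terms (see \cite{CF}, \cite{LLPZ} and also
\cite{OAI}). Our proof of the two statements uses none of these methods. Apart
from the construction of $\A$ and the formalism of stability conditions, it
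needs the classical Bogomolov inequality, Riemann-Roch, Serre duality and
Mukai's basic formulas.

The idea is as follows. For $x\in X$, the functor $\Gamma$ cyclically permutes
the three summands of
\[
S_x=\OO_x\oplus L\Po_x[1]\oplus\Po_{-x}[2]\in\A,
\]
where $\Po_x$ is the degree zero line bundle attached to $x$. Riemann-Roch
gives
\[
\chi(E,S_x)=-\tfrac{2}{\sqrt3}\,\Im\,Z(E),
\]
and this is at most zero for $E\in\A$. For general $x$ the only group which
can contribute negatively is $\Ext^1(E,S_x)$. We deduce that every non-zero
object of $\A$ has a non-zero map to some $S_x$ or $S_x[1]$. So the objects
$S_x$ determine the t-structure of $\A$ to within one degree, and $\Gamma$ can
move it by at most one degree. A second use of the same identity shows that
$\Gamma$ does not move it at all.

The functor $\Gamma$, the minimal objects of Section \ref{sec:min}, and the
plan of deducing the inequality from the invariance of $\A$ all come from
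\cite{MP1}, which builds on the work of Huybrechts on surfaces \cite{Huy}. We
prove what we need about them. Locating a heart by maps to skyscraper sheaves
goes back to \cite[Lemma 10.1]{Bri2}. The principle that nearby stability
conditions with the same central charge coincide is \cite[Lemma 6.4]{Bri1}.
Fu, Li and Zhao \cite[Section 4]{FLZ} combine this principle with maps from
semi-homogeneous bundles to classify stability conditions on abelian
threefolds. Theirs is the closest argument to ours that we know, but it
compares hearts already known to carry stability conditions, and takes
existence from \cite{BMS}. Viewing $\Im\,Z$ through its three zeros on the
twisted cubic of classes $e^{t\ell}$ is in the spirit of \cite{Li1}. The new
step is Lemma \ref{lem:key}, which makes a comparison of hearts possible before
any inequality for $\ch_3$ is known.

Sections \ref{sec:prelim} and \ref{sec:min} contain the definitions and the
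vanishing results for $S_x$. In Section \ref{sec:stab} we show that the
invariance of $\A$ gives the stability condition and the strong B-G type
inequality (Theorem \ref{thm:stab}). The invariance is proved in Section
\ref{sec:inv} (Theorem \ref{thm:inv}). Section \ref{sec:all} is a supplement,
which transfers the inequality to all abelian threefolds and a dense set of
parameters.

\section*{Notation}
\begin{enumerate}[label=(\roman*)]
\item $(X,L)$ is a principally polarized abelian threefold over $\C$ and
$\ell=c_1(L)$, so that $\ell^3=6$. We fix $B=\frac12\ell$ and
$\om=\frac{\sqrt3}{2}\ell$, and write $\ch^B=e^{-B}\ch$.

\item For $E\in D^b(X)$ we put
\[
a_i(E)=\tfrac{i!}{6}\,\ell^{3-i}\ch_i(E)\in\tfrac16\Z,\qquad
v(E)=(a_0,a_1,a_2,a_3),\qquad \rho(E)=2a_1-a_0 .
\]
In Picard rank one, $\ch(E)=(a_0,a_1\ell,a_2\frac{\ell^2}{2},a_3\frac{\ell^3}{6})$.

\item The slope of a sheaf is $\mu=a_1/a_0$, or $+\infty$ if it is torsion.
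The \emph{slopes} of a sheaf are those of its Harder-Narasimhan (H-N) factors.
$\coh^0(X)$ is the category of sheaves of finite length.

\item $H^i(E)$ is the $i$th cohomology sheaf of $E$, and
$H^i_{\mathfrak A}(E)$ is its cohomology with respect to a heart
$\mathfrak A$. We write $\Ext^i(E,F)=\Hom(E,F[i])$. A non-zero object of an
abelian category is \emph{minimal} if it has no proper non-zero subobject.

\item We often omit the sign $\otimes$, and $L$ also denotes the functor
$L\otimes-$. A statement holds for \emph{general} $x$ if it holds on a
non-empty Zariski open subset of $X$.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{The double tilt and its central charge}
We recall the construction of \cite[Section 3]{BMT} for our choice of $\om$
and $B$. We have $\om^2\ch_1^B=\frac94\rho$. Since $B+i\om=e^{i\pi/3}\ell$,
the central charge $Z=Z_{\om,B}$ is
\begin{equation}\label{eq:Z}
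Z(E)=-\int_Xe^{-B-i\om}\ch(E)
=\tfrac32(a_1+a_2)-a_0-a_3+i\,\tfrac{3\sqrt3}{2}(a_2-a_1).
\end{equation}
Let $\T$ and $\F$ consist of the sheaves whose slopes are all $>\frac12$ and
all $\le\frac12$, respectively. The first tilt is $\B=\langle\F[1],\T\rangle$.

\begin{lem}[{\cite[Lemma 3.2.1 and its proof]{BMT}}]\label{lem:BMT}
Let $E\in\B$. Then $\rho(E)\ge0$. If $\rho(E)=0$ then $\Im\,Z(E)\ge0$, with
equality only if $E\in\coh^0(X)$.
\end{lem}

The tilt slope on $\B$ is $\nu=\nu_{\om,B}=\Im\,Z/(\om^2\ch_1^B)$, with
$\nu=+\infty$ when $\rho=0$. It has H-N filtrations (\cite[Lemma 3.2.4]{BMT};
see \cite[Section 2 and Appendix B]{BMS} for irrational $\om$). Let $\T'$ and
$\F'$ consist of the objects of $\B$ whose H-N factors all have $\nu>0$ and
all have $\nu\le0$, respectively. They form a torsion pair, and the second
tilt is
\[
\A=\A_{\om,B}=\langle\F'[1],\T'\rangle .
\]
A non-zero object of $\F'$ has $\rho>0$ and $\Im\,Z\le0$. By Lemma
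\ref{lem:BMT}, $\T'$ contains $\coh^0(X)$, and all its other objects have
$\Im\,Z>0$. In particular $\Im\,Z\ge0$ on $\A$. An object $E\in\A$ has
cohomology sheaves only in degrees $-2,-1,0$, and $H^{-2}(E)\in\F$ is torsion
free.

As in \cite{MP1}, we use the definition of \cite{Bri1}, which does not include
the support property. Thus $(\A,Z)$ is a \emph{stability condition} if every
$0\ne E\in\A$ has $Z(E)\in\R_{>0}\,e^{i\pi\phi(E)}$ with $0<\phi(E)\le1$, and
has an H-N filtration with respect to the phase $\phi$.

We use the classical Bogomolov inequality in the following form.

\begin{lem}\label{lem:bog}
Let $G$ be a sheaf whose slopes lie in $[0,1]$. If $\Im\,Z(G)\ge0$, then each
of its slopes is $0$ or $1$.
\end{lem}

\begin{proof}
By the Bogomolov inequality \cite[Theorem 7.3.1]{HL} and the Hodge index
theorem, a torsion free $\mu$-semistable sheaf satisfies $a_0a_2\le a_1^2$,
that is, $a_2-a_1\le a_0\,\mu(\mu-1)$. Sum this over the H-N factors of $G$.
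\end{proof}

\subsection{The Fourier-Mukai transform $\Gamma$}
Let $\Po=m^*L\otimes p_1^*L^{-1}\otimes p_2^*L^{-1}$ on $X\times X$, where $m$
is the addition map. Its restrictions $\Po_x\cong t_x^*L\otimes L^{-1}$ are
pairwise non-isomorphic. Let $\Phi$ be the FMT with kernel $\Po$. By
\cite[Theorem 2.2 and (3.1)]{Muk} it is an auto-equivalence of $D^b(X)$, and
\[
\Phi\circ\Phi\cong(-1)^*[-3],\qquad
\Phi(\OO_x)\cong\Po_x,\qquad
\Phi(E\otimes\Po_x)\cong t_x^*\Phi(E).
\]
Also $\Phi(L)\cong L^{-1}$, because $\mathbf Rp_{2*}m^*L\cong\OO_X$. The
functors of \cite{MP1} are $\Psi=L\Phi$ and $\HPsi=\Phi L^{-1}[1]$. Put
$\Gamma=\Psi[1]$. The formulas above show that $\Gamma$ acts by
\[
\OO_x\longmapsto L\Po_x[1]\longmapsto\Po_{-x}[2]\longmapsto\OO_x .
\]
Hence
\begin{equation}\label{eq:S}
\Gamma S_x\cong S_x,\qquad\text{where }
S_x=\OO_x\oplus L\Po_x[1]\oplus\Po_{-x}[2].
\end{equation}

If $\ch(F)\in\Q[\ell]$ and $v(F)=(b_0,b_1,b_2,b_3)$, then for every $E$
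Riemann-Roch gives
\begin{equation}\label{eq:RR}
\chi(E,F)=a_0b_3-3a_1b_2+3a_2b_1-a_3b_0 .
\end{equation}
The usual formula $v(\Phi E)=(a_3,-a_2,a_1,-a_0)$ holds in any Picard rank.
Indeed, it holds for $\OO_x$, $\OO_X$, $L$ and $L^{-1}$, whose vectors span
$\Q^4$, and the general case follows from \eqref{eq:RR} and
$\chi(\Phi E,\Phi F)=\chi(E,F)$ with $F$ one of these four sheaves. Therefore
\begin{equation}\label{eq:v}
v(\Gamma E)=(-a_3,\ a_2-a_3,\ -a_1+2a_2-a_3,\ a_0-3a_1+3a_2-a_3).
\end{equation}
In particular $\Gamma$ preserves $\Im\,Z$ and fixes the vectors $(0,a,a,0)$.

\section{Minimal objects of $\A$ and vanishing for general $x$}\label{sec:min}

\subsection{Line bundles as minimal objects}
For $E\in\A$ write $E_{-1}=H^{-1}_{\B}(E)\in\F'$ and $E_0=H^0_{\B}(E)\in\T'$,
and put
\[
d(E)=\rho(E_{-1})\ge0,\qquad \I=\{E\in\A:\Im\,Z(E)=0\}.
\]
The category $\I$ is closed under subobjects, quotients and extensions in
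$\A$.

\begin{lem}\label{lem:d}
\begin{enumerate}[label=(\roman*)]
\item If $K\subset E$ in $\A$, then $d(K)\le d(E)$.
\item If $K\in\I$, then $K_0\in\coh^0(X)$ and $d(K)=a_0(K)-2a_1(K)$. In
particular $d$ is additive on $\I$.
\item If $K\in\I$ and $d(K)=0$, then $K\in\coh^0(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $K_{-1}\subset E_{-1}$ in $\B$, and $\rho\ge0$ on $\B$.

(ii) We have $0\le\Im\,Z(K_0)=\Im\,Z(K_{-1})\le0$. So $K_0\in\coh^0(X)$, and
$\rho(K)=-\rho(K_{-1})$.

(iii) An object of $\F'$ with $\rho=0$ is zero, so $K\cong K_0$.
\end{proof}

The next two statements are known (see \cite[Proposition 7.4.1]{BMT} and
\cite[Lemma 2.3 and Example 2.5]{MP1}). We include direct proofs.

\begin{lem}\label{lem:line}
Let $M$ be $L\Po_x$ or $\Po_x[1]$. Then $M\in\F'$, and no proper non-zero
quotient of $M$ in $\B$ lies in $\F'$.
\end{lem}

\begin{proof}
We have $M\in\B$, $\rho(M)=1$ and $\Im\,Z(M)=0$. So $M\notin\T'$, and $M$ has
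a non-zero quotient in $\F'$. It therefore suffices to prove the second
assertion. Suppose that $0\to K\to M\to Q\to0$ is exact in $\B$, with $K\ne0$
and $0\ne Q\in\F'$. Then $\Im\,Z(K)=-\Im\,Z(Q)\ge0$.

Let $M=L\Po_x$. Then $K$ is a sheaf in $\T$, and $0\to H^{-1}(Q)\to K\to M$ is
exact. So the slopes of $K$ lie in $(\frac12,1]$, and $\mu(K)=1$ by Lemma
\ref{lem:bog}. Since $H^{-1}(Q)\in\F$ and subsheaves of $M$ have slope at most
$1$, this forces $H^{-1}(Q)=0$. Thus $K$ has rank one and slope one. Then
$\rho(Q)=0$, which is impossible.

Let $M=\Po_x[1]$. Then $Q=F[1]$ with $0\ne F\in\F$, and
\[
0\to H^{-1}(K)\to\Po_x\to F\to H^0(K)\to0
\]
is exact. The map $\Po_x\to F$ is non-zero, as $F\notin\T$, and so it is
injective. Thus $K=F/\Po_x$ is a sheaf in $\T$, and the slopes of $F$ lie in
$[0,\frac12]$. As $\Im\,Z(F)\ge0$, Lemma \ref{lem:bog} gives
$a_1(K)=a_1(F)=0$. So $K$ is supported in dimension at most one. Then
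$\Hom(K,M)\cong H^2(X,K\otimes\Po_{-x})^*=0$, which is again impossible.
\end{proof}

\begin{prop}\label{prop:min}
The objects $L\Po_x[1]$ and $\Po_x[2]$ are minimal in $\A$. They lie in $\I$
and have $d=1$.
\end{prop}

\begin{proof}
Let $M$ be as in Lemma \ref{lem:line}. Then $M[1]\in\I$ and $d(M[1])=1$. Let
$0\to K\to M[1]\to Q\to0$ be exact in $\A$, with $Q\ne0$. Then $Q_0=0$, so the
map $M\to Q_{-1}$ is non-zero. Its image lies in $\F'$, so its kernel $K_{-1}$
vanishes by Lemma \ref{lem:line}. Hence $K\in\coh^0(X)$ by Lemma \ref{lem:d}.
But $\Ext^i(K,V)=0$ for $V$ locally free and $i\le2$. So $\Hom(K,M[1])=0$ and
$K=0$.
\end{proof}

\subsection{Vanishing for the objects $S_x$}
We now know that $S_x\in\A$. So for $E\in\A$ the groups
$\Ext^i(E,S_x)\cong\Ext^{3-i}(S_x,E)^*$ vanish unless $0\le i\le3$.

\begin{prop}\label{prop:gen}
\begin{enumerate}[label=(\roman*)]
\item If $E\in\A$, then $\Ext^3(E,S_x)=0$ for general $x$.
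\item If $E\in\I$, then $\Hom(E,S_x)=0$ for general $x$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We must show that $\Hom(S_x,E)=0$. For general $x$ the cohomology sheaves
of $E$ are locally free near $x$. They lie in degrees $\ge-2$, and so
$\Hom(\OO_x,E)=0$. The minimal objects of Proposition \ref{prop:min} are
pairwise non-isomorphic. If $n$ of them have non-zero maps to $E$, then their
direct sum is a subobject of $E$, and $n\le d(E)$ by Lemma \ref{lem:d}(i). So
these summands exclude only finitely many $x$.

(ii) We have $\Hom(E,\OO_x)=\Hom(E_0,\OO_x)=0$ for $x$ outside the finite
support of $E_0$. If $E$ has non-zero maps to $n$ of the minimal objects, then
their direct sum is a quotient of $E$. Again $n\le d(E)$, as $d$ is additive
and non-negative on $\I$.
\end{proof}

\section{FMT, stability conditions and the B-G type inequality}\label{sec:stab}

Here we draw the consequences of the equality $\Gamma(\A)=\A$. Its proof, in
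Section \ref{sec:inv}, does not use this section.

\begin{prop}\label{prop:stab}
If $\Gamma(\A)=\A$, then $\A$ is Noetherian and $(\A,Z)$ is a locally finite
stability condition.
\end{prop}

\begin{proof}
As $\Gamma$ preserves $\Im\,Z$, it preserves $\I$. Let $K\in\I$, so that
$v(K)=(a_0,a_1,a_1,a_3)$. By \eqref{eq:v} and Lemma \ref{lem:d}(ii),
\[
d(K)=a_0-2a_1,\qquad d(\Gamma K)=a_3-2a_1,\qquad d(\Gamma^2K)=a_0+a_3-2a_1 .
\]
Comparing with \eqref{eq:Z}, we find
\begin{equation}\label{eq:mass}
-2Z(K)=d(K)+d(\Gamma K)+d(\Gamma^2K).
\end{equation}
So $Z(K)<0$ if $d(K)>0$. If $d(K)=0$, then $K\in\coh^0(X)$ and $-Z(K)$ is its
length. Hence every non-zero object of $\A$ has a phase in $(0,1]$.

Consider an ascending chain of subobjects of some $E\in\A$. The values of
$\Im\,Z$ on the chain are discrete and bounded by $\Im\,Z(E)$, so they are
eventually constant. After dividing by a term of the chain, we may assume that
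all its terms $K$ lie in $\I$. By \eqref{eq:mass} and Lemma \ref{lem:d}(i),
\[
-2Z(K)\le d(E)+d(\Gamma E)+d(\Gamma^2E).
\]
The left side takes discrete values and increases at each strict inclusion. So
the chain stops, and $\A$ is Noetherian.

By \cite[Proposition 2.4]{Bri1}, H-N filtrations exist if there is no infinite
chain of quotients with strictly decreasing phases, and no infinite descending
chain of subobjects with strictly increasing phases. The first kind is
excluded because $\A$ is Noetherian. In a chain of the second kind $\Im\,Z$ is
eventually constant. From then on each step $E'\subset E$ has
$Z(E)-Z(E')\in\R_{\le0}$, so $\phi(E')\le\phi(E)$, a contradiction. Finally, a
stability condition whose central charge has discrete image is locally finite
\cite[Lemma 4.4]{Bri2}.
\end{proof}

\begin{prop}\label{prop:BG}
If $\Gamma(\A)=\A$, then every $\nu$-semistable $E\in\B$ with $\nu(E)=0$
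satisfies
\begin{equation}\label{eq:BG}
\ch_3^B(E)\le\frac{\om^2}{18}\ch_1^B(E).
\end{equation}
\end{prop}

\begin{proof}
We first show that $a_1(K)\le0$ for $K\in\I$ (compare
\cite[Proposition 3.1]{MP1}). Let $F=H^{-1}(K_{-1})\in\F$, and let
$G\subset F$ be the part of its H-N filtration with positive slopes. Then
$G[1]\subset F[1]\subset K_{-1}$ in $\B$, so $G[1]\in\F'$ and
$\Im\,Z(G)\ge0$. By Lemma \ref{lem:bog}, $G=0$. As $K_0\in\coh^0(X)$ and
$H^0(K_{-1})\in\T$, we obtain $a_1(K)=a_1(F)-a_1(H^0(K_{-1}))\le0$.

Now $E[1]\in\I$ and $v(E)=(a_0,a_1,a_1,a_3)$. So $\Gamma E[1]\in\I$, and by
\eqref{eq:v}
\[
\ch_3^B(E)-\frac{\om^2}{18}\ch_1^B(E)
=\bigl(a_3-\tfrac34a_1-\tfrac18a_0\bigr)-\tfrac18(2a_1-a_0)
=a_3-a_1=a_1(\Gamma E[1])\le0 .\qedhere
\]
\end{proof}

Together with Theorem \ref{thm:inv} below, these propositions prove the
following.

\begin{thm}\label{thm:stab}
On any principally polarized abelian threefold $(X,L)$, the pair
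$(\A_{\frac{\sqrt3}{2}\ell,\frac12\ell},Z_{\frac{\sqrt3}{2}\ell,\frac12\ell})$
is a Bridgeland stability condition on $D^b(X)$. Every $\nu$-semistable
$E\in\B$ with $\nu(E)=0$ satisfies \eqref{eq:BG}, and in particular
$\ch_3^B(E)<\frac{\om^2}{2}\ch_1^B(E)$.
\end{thm}

\section{Invariance of $\A$ under the FMTs}\label{sec:inv}

Let $(D^{\le0},D^{\ge0})$ be the bounded t-structure on $D^b(X)$ with heart
$\A$. The proof rests on the following lemma.

\begin{lem}\label{lem:key}
Let $E\in\A$.
\begin{enumerate}[label=(\roman*)]
\item If $\Hom(E,S_x)=\Ext^1(E,S_x)=0$ for general $x$, then
$v(E)=(0,a,a,0)$ for some $a$.
\item If $\Hom(E,S_x)=\Ext^1(E,S_x)=0$ for all $x$, then $E=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Proposition \ref{prop:gen}(i), for general $x$ we have
$\Ext^i(E,S_x)=0$ unless $i=2$. So the three numbers
\[
\chi(E,\OO_x)=a_0,\qquad
\chi(E,L\Po_x[1])=-a_0+3a_1-3a_2+a_3,\qquad
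\chi(E,\Po_{-x}[2])=-a_3
\]
are non-negative. Their sum is $3(a_1-a_2)=-\frac{2}{\sqrt3}\Im\,Z(E)\le0$.
Hence all three vanish, which is the claim.

(ii) Suppose that $E\ne0$, and let $H^j(E)$ be its top non-zero cohomology
sheaf. Then $\Ext^{-j}(E,\OO_x)\ne0$ for $x$ in the support of $H^j(E)$, and
so $j\ne0,-1$. Thus $E\cong H^{-2}(E)[2]$. But $H^{-2}(E)$ is torsion free,
and its rank is $a_0(E)=0$ by (i). This is a contradiction.
\end{proof}

\begin{prop}\label{prop:one}
For every $k\in\Z$ we have $\Gamma^kD^{\le0}\subset D^{\le1}$ and
$\Gamma^kD^{\ge1}\subset D^{\ge0}$.
\end{prop}

\begin{proof}
Let $0\ne E\in D^{\le0}$, and let $G=H^n_{\A}(\Gamma^kE)$ be the top non-zero
$\A$-cohomology of $\Gamma^kE$. There is a triangle $N\to\Gamma^kE\to G[-n]$
with $N\in D^{\le n-1}$. By \eqref{eq:S} it gives exact sequences
\[
\Hom(N[1],S_x[i-n])\to\Ext^i(G,S_x)\to\Hom(E,S_x[i-n]).
\]
Let $i\le1$. The first term vanishes, since $N[1]\in D^{\le n-2}$ and
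$S_x[i-n]\in D^{\ge n-1}$. If $n\ge2$ then the last term vanishes as well, and
Lemma \ref{lem:key}(ii) gives $G=0$. Hence $n\le1$, which is the first
inclusion.

If $E\in D^{\ge1}$, then for every $N\in D^{\le-1}$ the first inclusion gives
$\Hom(N,\Gamma^kE)\cong\Hom(\Gamma^{-k}N,E)=0$. So $\Gamma^kE\in D^{\ge0}$.
\end{proof}

\begin{prop}\label{prop:zero}
Let $G\in\A$ and $k\in\Z$. If $G'=\Gamma^kG[-1]$ lies in $\A$, then $G=0$.
\end{prop}

\begin{proof}
We have $\Im\,Z(G')=-\Im\,Z(G)$, so both $G$ and $G'$ lie in $\I$. By
\eqref{eq:S} and Proposition \ref{prop:gen}(ii),
\[
\Ext^i(G,S_x)\cong\Ext^{i-1}(G',S_x)=0
\qquad\text{for $i\le1$ and general $x$.}
\]
So $v(G)=(0,a,a,0)$ by Lemma \ref{lem:key}(i). This vector is fixed by
$\Gamma$, so $v(G')=-v(G)$. By Lemma \ref{lem:d}(ii), $d(G)=-2a$ and
$d(G')=2a$. Both are non-negative, and hence $a=0$. By Lemma
\ref{lem:d}(iii), $G$ is a sheaf of finite length, and its length is
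$a_3(G)=0$.
\end{proof}

\begin{thm}\label{thm:inv}
The FMTs $\Gamma=\Psi[1]$ and $\HPsi[1]$ restrict to auto-equivalences of
$\A$.
\end{thm}

\begin{proof}
Let $k=\pm1$ and $E\in D^{\le0}$. By Proposition \ref{prop:one} there is a
triangle $N\to\Gamma^kE\to G[-1]$ with $N\in D^{\le0}$ and $G\in\A$. Applying
$\Gamma^{-k}$ and rotating, we obtain the triangle
\[
E\to\Gamma^{-k}G[-1]\to\Gamma^{-k}N[1].
\]
By Proposition \ref{prop:one}, the outer terms lie in $D^{\le0}$ and the
middle term lies in $D^{\ge0}$. So the middle term lies in $\A$, and $G=0$ by
Proposition \ref{prop:zero}. Thus $\Gamma^{\pm1}D^{\le0}\subset D^{\le0}$. It
follows that $\Gamma$ preserves the t-structure, and $\Gamma(\A)=\A$.

Finally, $\HPsi[1]\cong(-1)^*\circ\Gamma^{-1}$. The automorphism $-1$ of $X$
fixes $\ell$, so $(-1)^*$ preserves $\A$.
\end{proof}

This also completes the proof of Theorem \ref{thm:stab}.

\section{B-G type inequality on arbitrary abelian threefolds}\label{sec:all}

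Since the Picard rank of $X$ was arbitrary, Theorem \ref{thm:stab} recovers
\cite[Theorem 1.1]{BMS} for a dense set of parameters. Here tilt stability for
other classes $\om',B'$ is as defined in \cite{BMT}. We need its invariance
under isogenies \cite[Proposition 6.1]{BMS}: if $f$ is an isogeny, then $E$ is
$\nu_{\om',B'}$-semistable if and only if $f^*E$ is
$\nu_{f^*\om',f^*B'}$-semistable.

\begin{cor}
Let $Y$ be a complex abelian threefold, let $H,B'\in\NS_{\Q}(Y)$ with $H$
ample, and put $\om'=\sqrt3H$. Then every $\nu_{\om',B'}$-semistable object
$E$ with $\nu_{\om',B'}(E)=0$ satisfies
$\ch_3^{B'}(E)\le\frac{(\om')^2}{18}\ch_1^{B'}(E)$.
\end{cor}

\begin{proof}
Pulling back $E$, $H$ and $B'$ by an isogeny multiplies both sides by its
degree. Using a multiplication map, we may therefore assume that $H$ and $B'$
are integral. After tensoring $E$ by a line bundle of class $H-B'$, we may
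assume that $B'=H$. Every polarization is induced from a principal one by an
isogeny \cite[Proposition 4.1.2]{BL}. So there are a principally polarized
$(X,L)$ and an isogeny $f:Y\to X$ with $f^*\ell=2H$. Then $f^*\om=\om'$ and
$f^*B=B'$. The object
\[
f^*f_*E\cong\bigoplus_{y\in\ker f}t_y^*E
\]
is tilt semistable of slope zero, and hence so is $f_*E$. By Theorem
\ref{thm:stab}, $f_*E$ satisfies \eqref{eq:BG}. Pulling back by $f$ gives the
inequality for $E$, because $\ch(f^*f_*E)=\deg(f)\ch(E)$.
\end{proof}

\end{document}
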